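\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\m}{\mathfrak m}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
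\newcommand{\scrD}{\mathscr D}

\title[The Cycle Formula for Affine Currents]{A Short Proof of the Cycle Formula for Affine Currents on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a graded module of arbitrary level over an affine Lie algebra. Hou, Li and Zhu expressed the genus-one traces of currents on $M$ as sums over cycle partitions and deduced their convergence. We give a short proof of these results in their full generality. A generating element for the products of modes is conjugate, in the $q$-twisted sense, to a constant loop times a central element. The traces of the constant loop and the central element are then read off as two residues of one identity, and these residues are the two types of cycles in the formula. We also recover the convergence theorem for arbitrary insertions, without Zhu's recursion.
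\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The correlation functions of affine currents can be written as sums over cycles. On the sphere this is a theorem of Frenkel and Zhu \cite{FZ}. On the torus, Bernard \cite{B} derived the Ward identities, and Dolan and Goddard \cite{DG} obtained a cycle expansion whose coefficients are invariant tensors constructed by recursion. Recently Hou, Li and Zhu \cite{HLZ} found a closed formula in which the only tensors are traces of zero modes and traces in the adjoint representation. The aim of this paper is to prove their formula by a shorter argument, which also accounts for its shape.

We keep most of the notation of \cite{HLZ}. Fix a finite-dimensional complex simple Lie algebra $\g$ with dual Coxeter number $h^\vee$, and put
\[
\kappa(a_1,\dots,a_r)=\frac1{2h^\vee}\Tr_\g(\ad_{a_1}\cdots\ad_{a_r}).
\]
The affine algebra $\gh=\g[t,t^{-1}]\oplus\CC Z$ is spanned by the central element $Z$ and the \emph{modes} $j^a_m=at^m$, with
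\begin{equation}\label{eq:bracket}
[j^a_m,j^b_{m'}]=j^{[a,b]}_{m+m'}+m\,\kappa(a,b)\,\delta_{m+m',0}\,Z .
\end{equation}
We identify $a\in\g$ with $j_0^a$. Throughout, $M=\bigoplus_{N\ge0}M_N$ is a $\gh$-module with $\dim M_N<\infty$ and $j^a_mM_N\subset M_{N-m}$, on which $Z$ acts by a scalar $\kk\in\CC$. The critical level is allowed. Let $d$ act on $M_N$ by $N$, and let $j^a(u)=\sum_m j^a_mu^{-m-1}$. For $a_1,\dots,a_n\in\g$, the $n$-point trace is the formal series
\[
S_{n,M}=(2\pi i)^n u_1\cdots u_n\,\Tr_M\bigl(j^{a_1}(u_1)\cdots j^{a_n}(u_n)\,q^d\bigr).
\]
The analytic statements require one hypothesis:
\begin{equation}\label{eq:char}
\sum_{N\ge0}\dim M_N\,q^N\quad\text{converges for }|q|<1 .
\end{equation}
It holds for the modules in Theorems A and B of \cite{HLZ}. These are quotients of the module induced from a finite-dimensional $\g$-module $M_{\rm top}$, whose character is $\dim M_{\rm top}\prod_{l\ge1}(1-q^l)^{-\dim\g}$ by the PBW theorem. Let $\scrD_n$ be the domain $|q|<|u_n|<\dots<|u_1|<1$.

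\begin{maintheorem}[Hou--Li--Zhu]\label{thmA}
Assume \eqref{eq:char}. Then $S_{n,M}$ converges absolutely and locally uniformly on $\scrD_n$. Its sum extends meromorphically to $|q|<1$, $u_1,\dots,u_n\in\CC^*$, with poles only along $u_i=q^lu_j$ for $i\ne j$ and $l\ge0$. For $q\neq0$ the extension is unchanged by each substitution $u_i\mapsto qu_i$.
\end{maintheorem}

To state the formula, write $q=e^{2\pi i\tau}$ and $u_j=e^{2\pi iz_j}$. Let $\theta(z)=\theta(z,\tau)$ be the odd Jacobi theta function, and let
\[
K(z,\lambda)=\frac{\theta'(0)\,\theta(z+\lambda)}{\theta(z)\,\theta(\lambda)}
\]
be the Kronecker function. A \emph{cycle} $C=(i_1\cdots i_r)$ is a cyclically ordered subset of $[n]=\{1,\dots,n\}$ with $r\ge2$. Its edges are $i_\nu\to i_{\nu+1}$, where $i_{r+1}=i_1$. Put $H_C=\lambda^r\prod_{\nu=1}^rK(z_{i_\nu}-z_{i_{\nu+1}},\lambda)$ and
\begin{equation}\label{eq:PsiPhi}
\Psi_C=2\pi i\,[\lambda^{r-1}]\bigl(e^{2\pi i\lambda}H_C\bigr),\qquad
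\Phi_C=-[\lambda^r]\Bigl(\lambda\frac{\theta'(\lambda)}{\theta(\lambda)}H_C\Bigr),
\end{equation}
where $[\lambda^k]$ takes the coefficient of $\lambda^k$. Write $a_C=a_{i_1}\cdots a_{i_r}\in U(\g)$ and $\kappa(a_C)=\kappa(a_{i_1},\dots,a_{i_r})$, and set $t_M(w;q)=\sum_N\Tr_{M_N}(w)\,q^N$ for $w\in U(\g)$. The two weights of a cycle are
\[
W_1(C)=t_M(a_C;q)\,\Psi_C,\qquad W_2(C)=\kk\,\kappa(a_C)\,\Phi_C .
\]
An element $\alpha$ of $\cP_n^\star$ is a partition of $[n]$ into cycles, of which at most one is declared to be of type 1 and the others are of type 2. Its weight $W(\alpha)$ is the product of the corresponding weights of its cycles, with an extra factor $t_M(1;q)$ if there is no cycle of type 1.

\begin{maintheorem}[Hou--Li--Zhu]\label{thmB}
For all $M$, all $n\ge0$ and all $a_1,\dots,a_n\in\g$,
\[
S_{n,M}=\sum_{\alpha\in\cP_n^\star}W(\alpha)
\]
as formal series, where $\Psi_C$ and $\Phi_C$ are expanded on $\scrD_n$. Under \eqref{eq:char}, this is also an identity of meromorphic functions.
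\end{maintheorem}

The proof in \cite{HLZ} verifies that the whole sum over partitions obeys a set of relations that characterize the trace. It computes the polar parts of the sum along the diagonals (Proposition 3.2 there). It finds the constant terms of every $\Psi_C$ and $\Phi_C$, using generalized Bernoulli polynomials and an expansion in derivatives of the Weierstrass function (Lemma 4.2 and Appendix A). It then passes to relations between modes by means of formal delta functions and changes of expansion domain (Proposition 4.3).

Our proof derives the formula instead. Given modes $x_1,\dots,x_n$, we form $g=\prod_i(1+\eps_ix_i)$ with $\eps_i^2=0$. After a $q$-twisted conjugation, $g$ becomes $e^{X+cZ}$ with $X$ a zero mode, so that
\[
\Tr_M(gq^d)=e^{\kk c}\sum_Nq^N\Tr_{M_N}e^X .
\]
Here $X$ and $c$ do not depend on $M$. We determine what we need about them from a second conjugation invariant, a sum over \emph{single} cycles on the loop module $E[t,t^{-1}]$ of a finite-dimensional $\g$-module $E$. Its invariance comes from one linear relation between the Laurent coefficients of $K$. One residue of this invariant is $\Tr_E(e^X-1)$ and produces $\Psi_C$. Another gives $c$ and produces $\Phi_C$. Thus there is at most one cycle of type 1 because $\Tr_{M_N}e^X$ occurs linearly, and there are arbitrarily many of type 2 because $c$ is exponentiated. Partitions appear only in the last line of the proof, when a product is multiplied out. Polar parts along diagonals, Bernoulli polynomials and delta functions are not needed.

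Several ingredients come from earlier work. Moving a mode around a trace is the basic device of \cite{B,Zhu,HLZ}. Affine characters are treated as twisted class functions by Etingof, Frenkel and Kirillov \cite{EFK}. Lemma \ref{lem:normal} is a nilpotent version of the classical normal form for $q$-difference equations; compare Baranovsky and Ginzburg \cite[Lemma 2.2]{BG}. Contracting an edge to obtain a commutator goes back to \cite{FZ} and is used in \cite{DG,HLZ}. Our cycle sum is modeled on the connected correlators of free fermion currents (see \cite[Section 3.1]{DG} and \cite{MTZ}), and its central term arises like the cocycle on infinite matrices in \cite{KR}, although no result on fermions is used. The expansions \eqref{eq:Laurent} and the second identity of Lemma \ref{lem:res} also occur in \cite{HLZ}. The passage from the formal identity to Theorem \ref{thmA} follows that paper, with a shorter estimate.

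Section 2 collects the facts about $K$ that we use. Section 3 constructs the cycle sum. In Section 4 we prove Theorem \ref{thmB} for formal series. Section 5 treats convergence, first for currents and then for arbitrary insertions.

\section{The Kronecker Function and Cycle Coefficients}

In this section we expand $K$ in two annuli and write $\Psi_C$ and $\Phi_C$ as residues. We use the variables $u=e^{2\pi iz}$ and $s=2\pi i\lambda$, and we set
\[
D=-\partial/\partial s,\qquad \Res=\text{the residue at }s=0 .
\]

\subsection{Laurent coefficients}
Let $\vartheta(u)=(u-1)\prod_{l\ge1}(1-q^lu)(1-q^lu^{-1})$, so that $\vartheta(qu)=-u^{-1}\vartheta(u)$. By the Jacobi triple product, $\theta(z)$ equals $u^{-1/2}\vartheta(u)$ up to a factor depending only on $\tau$. Hence
\begin{equation}\label{eq:F}
F(u):=\frac{K(z,\lambda)}{2\pi i}=\frac{\vartheta'(1)\,\vartheta(ue^s)}{\vartheta(u)\,\vartheta(e^s)} .
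\end{equation}
Let $0<|q|<1$ and $e^s\notin q^\ZZ$. The only pole of $F$ in $|q|<|u|<|q|^{-1}$ is a simple pole at $u=1$ with residue $1$. Its Laurent expansions therefore have the form
\begin{equation}\label{eq:Laurent}
F(u)=\sum_{l\in\ZZ}p_lu^l\quad(|q|<|u|<1),\qquad
F(u)=\sum_{l\in\ZZ}(p_l+1)u^l\quad(1<|u|<|q|^{-1}).
\end{equation}
Comparing coefficients in $F(u)=e^sF(qu)$ gives
\begin{equation}\label{eq:p}
p_l+1=e^sq^l\,p_l,\qquad\text{hence}\qquad p_l=\frac1{e^sq^l-1},\qquad Dp_l=p_l(p_l+1).
\end{equation}
In particular $p_l+1\to0$ as $l\to+\infty$ and $p_l\to0$ as $l\to-\infty$, both at a geometric rate.

The function $\zeta(s)=\partial_s\log\theta(s/2\pi i)$ is odd and has a simple pole at $0$ with residue $1$. The product formula gives $\zeta=-\frac12+\sum_{l\ge0}(p_l+1)+\sum_{l<0}p_l$, so
\begin{equation}\label{eq:zeta}
D\zeta=\sum_{l\in\ZZ}p_l(p_l+1).
\end{equation}

\subsection{Two residues}
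For a cycle $C$ of length $r$, put $F_C=\prod_\nu F(u_{i_\nu}/u_{i_{\nu+1}})$. The definitions \eqref{eq:PsiPhi} become
\begin{equation}\label{eq:residues}
\Psi_C=(2\pi i)^r\Res(e^sF_C),\qquad \Phi_C=-(2\pi i)^r\Res(\zeta F_C).
\end{equation}
By \eqref{eq:F}, these functions are meromorphic for $|q|<1$ and $u_i\in\CC^*$, with poles only along $u_i=q^lu_j$. In particular they are holomorphic on $\scrD_n$, including at $q=0$. They are invariant under $u_i\mapsto qu_i$, because the two edges at $i$ acquire the factors $e^{s}$ and $e^{-s}$.

\begin{lemma}\label{lem:res}
For $r\ge2$ we have $\Res(e^sD^{r-1}\zeta)=1$ and $\Res(\zeta\,D^{r-1}\zeta)=0$.
\end{lemma}

\begin{proof}
Integration by parts gives $\Res(fD^{r-1}\zeta)=\Res(\zeta\,\partial_s^{r-1}f)$. For $f=e^s$ this equals $1$. For $f=\zeta$ and $r$ even, it says that the residue is its own negative. For $r$ odd, the function $\zeta D^{r-1}\zeta$ is even and so has no residue.
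\end{proof}

\section{The Cycle Sum on a Loop Module}

In this section we attach to each finite-dimensional $\g$-module a functional on $U(\gh)$ with the same cyclic symmetry as a graded trace.

\subsection{Twisted traces}
Let $A=\CC[q^{\pm1},(1-q^m)^{-1}:m\ge1]$.

\begin{definition}
A \emph{$q$-trace} is a $\CC$-linear map $T$ from $U(\gh)$ to an $A$-module such that
\[
T(w\,j^a_m)=q^m\,T(j^a_m\,w)\qquad\text{for all }w\in U(\gh),\ a\in\g,\ m\in\ZZ .
\]
\end{definition}

The map $T_M(w)=\Tr_M(wq^d)\in\CC((q))$ is a $q$-trace. Indeed, only the part of $w$ that raises degree by $m$ contributes to either side, and for that part $\Tr_{M_{N+m}}(wj^a_m)=\Tr_{M_N}(j^a_mw)$.

\subsection{The cycle sum}
Let $E$ be a finite-dimensional $\g$-module. Since $\g$ is simple, $\Tr_E(a)=0$ and $\Tr_E(ab)=\ell_E\,\kappa(a,b)$ for a constant $\ell_E$. For the adjoint module, $\ell_\g=2h^\vee$. The modes act on $E[t,t^{-1}]$ by $j^a_m(vt^l)=(av)t^{l+m}$. For $i\neq j$ put
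\[
p^{ij}_l=\begin{cases}p_l+1,&i<j,\\ p_l,&i>j,\end{cases}
\]
and let $P$ and $P_{ij}$ be the operators acting on $Et^l$ by $p_l$ and $p_l^{ij}$. Given modes $x_i=j^{a_i}_{m_i}$ for $i\in[n]$ and a cycle $C=(i_1\cdots i_r)$, define
\begin{equation}\label{eq:cycle}
\langle C\rangle_E=\Tr_{E[t,t^{-1}]}\bigl(x_{i_1}P_{i_1i_2}\,x_{i_2}P_{i_2i_3}\cdots x_{i_r}P_{i_ri_1}\bigr)
=\Tr_E(a_C)\sum p^{i_1i_2}_{l_1}p^{i_2i_3}_{l_2}\cdots p^{i_ri_1}_{l_r}.
\end{equation}
The trace means the sum of the traces of the diagonal blocks. The last sum is over the integers $l_1,\dots,l_r$ with $l_{\nu-1}=l_\nu+m_{i_\nu}$ for all $\nu$, where $l_0=l_r$. It is empty unless $\sum_{i\in C}m_i=0$, and it does not depend on where the cycle starts. The $l_\nu$ differ from one another by fixed integers, and every cycle has both an ascending and a descending edge. So the sum converges geometrically, locally uniformly for $0<|q|<1$ and $e^s\notin q^\ZZ$. We regard it as an element of the $A$-module of holomorphic functions on this set.

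By \eqref{eq:Laurent}, $F(u_i/u_j)=\sum_lp_l^{ij}(u_i/u_j)^l$ on $\scrD_n$. Thus the last sum in \eqref{eq:cycle} is the coefficient of $\prod_{i\in C}u_i^{-m_i}$ in $F_C$. Let $\psi_C(q)$ and $\phi_C(q)$ be the coefficients of this monomial in $(2\pi i)^{-r}\Psi_C$ and $(2\pi i)^{-r}\Phi_C$. Then \eqref{eq:residues} gives
\begin{equation}\label{eq:psiphi}
\Res\bigl(e^s\langle C\rangle_E\bigr)=\Tr_E(a_C)\,\psi_C,\qquad
-\Res\bigl(\zeta\langle C\rangle_E\bigr)=\Tr_E(a_C)\,\phi_C .
\end{equation}

\begin{definition}
The \emph{cycle sum} $\Lambda_E$ is the linear map on the tensor algebra of $\gh$ defined as follows. On a word of $n\ge2$ modes,
\[
\Lambda_E(x_1\cdots x_n)=\sum_{C\text{ a cyclic order on }[n]}\langle C\rangle_E .
\]
Further, $\Lambda_E(Z)=-\ell_E$. The value is $0$ on the empty word, on single modes, and on words of length at least two that contain $Z$.
\end{definition}

\begin{proposition}\label{prop:Lambda}
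The map $\Lambda_E$ descends to a $q$-trace on $U(\gh)$. For $X\in\g$ and $r\ge2$,
\begin{equation}\label{eq:zero}
\Lambda_E(X^r)=\Tr_E(X^r)\,D^{r-1}\zeta .
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:cycle}, an edge carries $P+1$ if it points to the right in the word, and $P$ if it points to the left.

\smallskip\noindent\emph{Commutation relations.}
We show that $\Lambda_E$ vanishes on $w(xy-yx-[x,y])w'$ for letters $x,y$ and words $w,w'$. If $Z$ occurs in $wxyw'$, every term has value zero. So let $x=j^a_m$ and $y=j^b_{m'}$, and let $w,w'$ be words of modes.

Suppose that $ww'$ is not empty. Exchanging $x$ and $y$ affects only an edge between them, and each cycle has at most one such edge. In the difference $\Lambda_E(wxyw')-\Lambda_E(wyxw')$, the edges $x\to y$ and $y\to x$ contribute the factors
\[
x(P+1)y-xPy=xy,\qquad yPx-y(P+1)x=-yx .
\]
On $E[t,t^{-1}]$ their sum is $j^{[a,b]}_{m+m'}$. Contracting the edge identifies each of the two families of cycles with the cyclic orders on the letters of $w\,j^{[a,b]}_{m+m'}w'$, and it preserves the directions of the other edges. So the difference is $\Lambda_E(w\,j^{[a,b]}_{m+m'}w')$. This is the required relation, since $\Lambda_E(wZw')=0$.

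Suppose that $ww'$ is empty. All terms have value zero unless $m'=-m$. In that case the sum telescopes:
\[
\Lambda_E(xy-yx)=\Tr_E(ab)\sum_l\bigl((p_l+1)p_{l+m}-p_l(p_{l+m}+1)\bigr)
=\Tr_E(ab)\sum_l(p_{l+m}-p_l)=-m\Tr_E(ab).
\]
This equals $m\kappa(a,b)\Lambda_E(Z)=\Lambda_E([x,y])$.

\smallskip\noindent\emph{Cyclicity.}
Let $x=j^a_m$ and let $w$ be a nonempty word of modes. In every cycle, $x$ appears as $Px(P+1)$ for the word $xw$, and as $(P+1)xP$ for the word $wx$. The remaining factors are the same. By \eqref{eq:p} we have $(p_{l+m}+1)p_l=q^mp_{l+m}(p_l+1)$, that is,
\[
(P+1)xP=q^m\,Px(P+1).
\]
Hence $\Lambda_E(wx)=q^m\Lambda_E(xw)$. If $w$ is empty or contains $Z$, both sides vanish.

\smallskip\noindent\emph{Zero modes.}
By \eqref{eq:cycle}, $\Lambda_E(X^r)=\Tr_E(X^r)f_r$, where $f_r=\sum_l\sum_C\prod_\nu p_l^{i_\nu i_{\nu+1}}$ and $C$ runs over the cyclic orders on $[r]$. Equation \eqref{eq:zeta} says that $f_2=D\zeta$. Each cyclic order on $[r+1]$ arises exactly once by inserting $r+1$ into an edge $i\to j$ of a cyclic order on $[r]$. The insertion replaces $p_l^{ij}$ by $(p_l+1)p_l=Dp_l^{ij}$. So $f_{r+1}=Df_r$ by the Leibniz rule.
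\end{proof}

\section{The $n$-Point Trace as a Sum over Cycle Partitions}

In this section we prove the formal part of Theorem \ref{thmB} by applying $T_M$ and $\Lambda_E$ to the same group element.

\subsection{Reduction to a constant loop}
Let $R$ be the commutative ring $A[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$, and let $\m=(\eps_1,\dots,\eps_n)$. Since $\m^{n+1}=0$, the Baker--Campbell--Hausdorff formula shows that the elements $e^Y$ with $Y\in\m\otimes\gh$ form a group inside $R\otimes U(\gh)$. We extend all $q$-traces $R$-linearly. Being a polynomial identity in $X$, equation \eqref{eq:zero} remains true for $X\in R\otimes\g$.

\begin{lemma}\label{lem:normal}
For each $Y\in\m\otimes\gh$ there are $X\in\m\otimes\g$ and $c\in\m$ such that $T(e^Y)=T(e^{X+cZ})$ for every $q$-trace $T$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism of the $R$-algebra $R\otimes U(\gh)$ with $\sigma(j^a_m)=q^mj^a_m$ and $\sigma(Z)=Z$. The identity $T(wy)=T(\sigma(y)w)$ holds for generators $y$, hence for all $y$. Therefore
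\[
T(e^{\sigma\xi}e^Ye^{-\xi})=T(e^Y)\qquad(\xi\in\m\otimes\gh).
\]
Let $Y_m$ be the component of $Y$ in $\m\otimes\g t^m$. Suppose that $Y_m\in\m^\nu\otimes\g t^m$ for all $m\ne0$, as is the case for $\nu=1$. Take $\xi=\sum_{m\ne0}Y_m/(1-q^m)$. Then $e^{\sigma\xi}e^Ye^{-\xi}=e^{Y'}$ with
\[
Y'\equiv Y+\sigma\xi-\xi=Y-\sum_{m\ne0}Y_m\pmod{\m^{\nu+1}\otimes\gh}.
\]
So $Y'$ satisfies the same condition with $\nu+1$ in place of $\nu$. After $n$ steps, none of which depends on $T$, all components with $m\neq0$ vanish.
\end{proof}

\subsection{Proof of the cycle formula}
Fix $m_1,\dots,m_n\in\ZZ$, put $x_i=j^{a_i}_{m_i}$, and let
\[
g=(1+\eps_1x_1)\cdots(1+\eps_nx_n)=e^{\eps_1x_1}\cdots e^{\eps_nx_n}.
\]
Choose $X$ and $c$ for $g$ by Lemma \ref{lem:normal}. By Proposition \ref{prop:Lambda}, we have $\Lambda_E(g)=\Lambda_E(e^{X+cZ})$ for every $E$, and this equation reads
\begin{equation}\label{eq:key}
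\sum_C\eps_C\,\langle C\rangle_E=-\ell_E\,c+\sum_{r\ge2}\frac{\Tr_E(X^r)}{r!}\,D^{r-1}\zeta .
\end{equation}
Here $C$ runs over all cycles in $[n]$, and $\eps_C=\prod_{i\in C}\eps_i$. Both sums are finite.

Multiply \eqref{eq:key} by $e^s$ and take the residue. By \eqref{eq:psiphi}, Lemma \ref{lem:res} and $\Tr_EX=0$, we get
\begin{equation}\label{eq:type1}
\Tr_Ee^X=\dim E+\sum_C\eps_C\Tr_E(a_C)\,\psi_C .
\end{equation}
Next take $E=\g$, multiply \eqref{eq:key} by $-\zeta/(2h^\vee)$, and take the residue. We get
\begin{equation}\label{eq:type2}
c=\sum_C\eps_C\,\kappa(a_C)\,\phi_C .
\end{equation}
The coefficients in these two identities are meromorphic functions of $q$ in the unit disc, and we expand them in $\CC((q))$.

The same $X$ and $c$ serve for $T_M$, so $T_M(g)=e^{\kk c}\sum_Nq^N\Tr_{M_N}e^X$. Substituting \eqref{eq:type1} with $E=M_N$ and \eqref{eq:type2}, and using $\eps_C^2=0$, we obtain
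\[
T_M(g)=\Bigl(t_M(1;q)+\sum_C\eps_C\,t_M(a_C;q)\,\psi_C\Bigr)\prod_C\bigl(1+\eps_C\,\kk\,\kappa(a_C)\,\phi_C\bigr).
\]
Take the coefficient of $\eps_1\cdots\eps_n$ and multiply by $(2\pi i)^n$. On the left we get $(2\pi i)^nT_M(x_1\cdots x_n)$, which is the coefficient of $\prod_iu_i^{-m_i}$ in $S_{n,M}$. On the right we get one term for each $\alpha\in\cP_n^\star$, the cycle of type 1 being the one taken from the first factor. Since disjoint cycles involve disjoint variables, this term is the coefficient of $\prod_iu_i^{-m_i}$ in $W(\alpha)$. This proves Theorem \ref{thmB} for formal series. \qed

\section{Convergence and Continuation}

In this section we assume \eqref{eq:char} and pass from formal series to functions.

\subsection{Zero modes and currents}

\begin{lemma}\label{lem:conv}
For $b_1,\dots,b_r\in\g$, the series $t_M(b_1\cdots b_r;q)$ converges for $|q|<1$.
\end{lemma}

\begin{proof}
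Let $G$ be the simply connected compact group with complexified Lie algebra $\g$, and let $h\in i\operatorname{Lie}(G)$ be a coroot. The $G$-conjugates of $h$ span a nonzero ideal, hence all of $\g$. So we may assume that each $b_\nu$ is such a conjugate. For a $G$-invariant inner product on $M_N$, the operator $b_\nu$ is Hermitian, and by $\mathfrak{sl}_2$-theory its eigenvalues have modulus at most $\dim M_N$. Thus $|\Tr_{M_N}(b_1\cdots b_r)|\le(\dim M_N)^{r+1}$. Since $\limsup(\dim M_N)^{1/N}\le1$ by \eqref{eq:char}, the root test applies.
\end{proof}

We use Laurent's theorem in several variables: a holomorphic function on a connected Reinhardt domain has a unique Laurent expansion, which converges absolutely and locally uniformly on that domain \cite[Section 1.5]{S}.

\begin{proof}[Proof of Theorem \ref{thmA} and of the last assertion of Theorem \ref{thmB}]
By Lemma \ref{lem:conv} and the remarks after \eqref{eq:residues}, the finite sum $\sum_\alpha W(\alpha)$ is a meromorphic function with the poles and the invariance stated in Theorem \ref{thmA}. It is holomorphic on the Reinhardt domain $\scrD_n$. By Section 4, its Laurent series there is $S_{n,M}$.
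\end{proof}

\subsection{Arbitrary insertions}
The proofs of Theorems \ref{thmA} and \ref{thmB} are now complete. We add a direct deduction of \cite[Theorem 5.9]{HLZ}, which is proved there with Zhu's recursion. Regard $M$ as a module over the universal affine vertex algebra $V^\kk(\g)$, and write $|v|$ for the degree of a homogeneous state.

\begin{corollary}
For homogeneous $v_1,\dots,v_n\in V^\kk(\g)$, let $f=\Tr_M\bigl(Y(v_1,u_1)\cdots Y(v_n,u_n)q^d\bigr)$. Then the conclusions of Theorem \ref{thmA} hold for $f\prod_iu_i^{|v_i|}$.
\end{corollary}

\begin{proof}
Theorem \ref{thmA} covers all tuples made of the states $\one$ and $j^a_{-1}\one$. By linearity and induction, it is enough to pass from a tuple $(\dots,j^a_{-1}\one,v,\dots)$ to the shorter tuple $(\dots,j^a_{-m}v,\dots)$, where $m\ge1$. Let $f$ be the trace for the first tuple, and let $x,u$ be the variables of the two displayed states. By locality and weak associativity \cite[Chapter 4]{LL}, for all large $L$ the series $B(x,u)=(x-u)^Lj^a(x)Y(v,u)$ maps $M$ to $M[[x,u]][x^{-1},u^{-1}]$, and
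\[
Y(j^a_{-m}v,u)=\frac{1}{(L+m-1)!}\,\partial_x^{L+m-1}B(x,u)\Big|_{x=u}.
\]
Take $L$ also larger than the order of the pole of $f$ along $x=u$. Then $(x-u)^Lf$ is holomorphic on the larger Reinhardt domain in which $|x|$ and $|u|$ vary independently between their two neighbors in the chain of inequalities. Its Laurent series converges there, so we may differentiate it term by term and set $x=u$. Hence the trace for the shorter tuple converges absolutely and locally uniformly to the coefficient of $(x-u)^{m-1}$ in the expansion of $f$ about $x=u$. This coefficient is meromorphic, with only the permitted poles. Replacing $(x,u)$ by $(qx,qu)$ multiplies $f$ by $q^{-1-|v|}$. So $u\mapsto qu$ multiplies the coefficient by $q^{-m-|v|}$, as required.
\end{proof}

\begin{thebibliography}{MTZ}

\bibitem[BG]{BG} V. Baranovsky and V. Ginzburg, \emph{Conjugacy classes in loop groups and $G$-bundles on elliptic curves}, Internat. Math. Res. Notices (1996), no. 15, 733--751; arXiv:alg-geom/9607008.

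\bibitem[B]{B} D. Bernard, \emph{On the Wess--Zumino--Witten models on the torus}, Nuclear Phys. B \textbf{303} (1988), 77--93.

\bibitem[DG]{DG} L. Dolan and P. Goddard, \emph{Current algebra on the torus}, Comm. Math. Phys. \textbf{285} (2009), 219--264; arXiv:0710.3743.

\bibitem[EFK]{EFK} P. Etingof, I. Frenkel and A. Kirillov, Jr., \emph{Spherical functions on affine Lie groups}, Duke Math. J. \textbf{80} (1995), 59--90; arXiv:hep-th/9407047.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992), 123--168.

\bibitem[HLZ]{HLZ} L. Hou, S. Li and Y. Zhu, \emph{Affine vertex operator algebras and correlation functions on elliptic curves}, arXiv:2611.16453 (2026).

\bibitem[KR]{KR} V. Kac and A. Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

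\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progr. Math. \textbf{227}, Birkh\"auser, 2004.

\bibitem[MTZ]{MTZ} G. Mason, M. Tuite and A. Zuevsky, \emph{Torus $n$-point functions for $\mathbb R$-graded vertex operator superalgebras and continuous fermion orbifolds}, Comm. Math. Phys. \textbf{283} (2008), 305--342.

\bibitem[S]{S} V. Scheidemann, \emph{Introduction to Complex Analysis in Several Variables}, Birkh\"auser, 2005.

\bibitem[Z]{Zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
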